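\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\volu}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The permutohedral equality case in Viterbo's conjecture]{A short proof of the permutohedral equality case in Viterbo's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Viterbo's conjecture, Minkowski billiards, permutohedron, zonotope.}

\begin{abstract}
Balitskiy proved that the Lagrangian product of a permutohedron and a suitably placed simplex turns Viterbo's volume--capacity inequality into an equality. We derive his theorem from the triangle inequality and one linear identity for the edges of a regular simplex. The identity gives an explicit translation moving any short closed curve into the permutohedron, and it also gives the volume of the product. The argument extends to the zonotopes of all connected weighted graphs. We also shorten the proof of Viterbo's inequality for the product of a convex body and a simplex.
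\end{abstract}

\maketitle

\section{Introduction}

Viterbo's conjecture~\cite{viterbo} predicted that a convex body $X \subset \mathbb R^{2n}$ and a normalized symplectic capacity $c$ always satisfy
\begin{equation}
\label{eq:viterbo}
\volu (X) \ge \frac{c(X)^n}{n!}.
\end{equation}
Haim-Kislev and Ostrover~\cite{hko} have found a counterexample, but the inequality is true for several classes of bodies, and its equality cases are studied as candidates for being symplectic balls. In this note $c$ is the Hofer--Zehnder capacity $c_{HZ}$, and $X = K \times T$ is a Lagrangian product of convex bodies in $\mathbb R^n$. The capacity is then the length $\xi_T(K)$ of a shortest closed billiard trajectory in $K$, measured by the support function of $T$. Equivalently, it is the least length of a closed polygonal line that no translation moves into the interior of $K$. We recall this in Section~\ref{sec:billiard}.

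Let $\triangle_n$ be a regular simplex centered at the origin, let $\triangle_n^\circ$ be its polar, and let the permutohedron $P_n$ be the Minkowski sum of the edges of $\triangle_n$. The main theorem of Balitskiy's paper~\cite[Theorem~4.1]{balitskiy} states that
$$
c_{HZ}(P_n \times \triangle_n^\circ) = \xi_{\triangle_n^\circ}(P_n) = (n+1)^2,
$$
and that (\ref{eq:viterbo}) is an equality for this product. The difficulty lies in the lower bound: every closed line of length $(n+1)^2$ has to be covered by a translate of $P_n$. In~\cite{balitskiy} the line is first replaced by one that uses only $n+1$ directions. The new line is covered by induction on the dimension, by following its motion relative to a facet of $P_n$ that slides along an auxiliary line. This is the only proof for general $n$ that we know of. For $n=2$, other approaches are due to Rudolf~\cite{rudolf-r4} and to Balitskiy, Mitrofanov, and Polyanskii~\cite{bmp}; Ostrover, Ramos, and Sepe~\cite{ors} used the Toda lattice to show that in this case the interior of the product is a symplectic ball.

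Our proof treats an arbitrary closed line directly, with no induction. Every vector is a combination of the edge vectors of $\triangle_n$, with coefficients that depend linearly on the vector (Section~\ref{sec:permutohedron}). Along a closed line of length $(n+1)^2$ each coefficient varies by at most $1$, by the triangle inequality. Hence the line lies in a translate of the sum of the edges, which is $P_n$. The details are in Section~\ref{sec:equality}, where we also note that the same argument works for a larger family of zonotopes.

The paper~\cite{balitskiy} also establishes (\ref{eq:viterbo}) for $K \times T$ when $K$ is arbitrary and $T$ is a simplex or a parallelotope. Section~\ref{sec:inequality} contains short proofs of these two results. It is independent of Sections~\ref{sec:permutohedron} and~\ref{sec:equality}.

\section{Minkowski billiards}
\label{sec:billiard}

We identify $\mathbb R^n$ with its dual by the standard inner product. Let $K, T \subset \mathbb R^n$ be convex bodies with $0 \in \inte T$. For a vector $q$ and a closed polygonal line $Q = (q_1, \ldots, q_m)$, indexed modulo $m$, put
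$$
\|q\|_T = \max_{p \in T} \langle p, q \rangle, \qquad \ell_T(Q) = \sum_{k=1}^m \|q_{k+1} - q_k\|_T.
$$
The function $\|\cdot\|_T$ satisfies the triangle inequality but need not be even. We say that a set \emph{fits into} $A$ if some translate of it lies in $A$.

\begin{definition}
A closed polygonal line with $q_k \in \partial K$ and $q_k \ne q_{k+1}$ is a (generalized) \emph{closed billiard trajectory} if there are momenta $p_k \in \partial T$ such that, for every $k$,
$$
\langle p_k, q_{k+1} - q_k \rangle = \|q_{k+1} - q_k\|_T \quad \text{and} \quad \langle p_{k-1} - p_k, x - q_k \rangle \le 0 \ \text{ for all } x \in K.
$$
The least length $\ell_T$ of such a trajectory is denoted by $\xi_T(K)$.
\end{definition}

Like~\cite{balitskiy}, we start from the standard description of the capacity of a Lagrangian product. It originates in the work of Artstein-Avidan and Ostrover~\cite{ao}, D.~Bezdek and K.~Bezdek~\cite{bezdek}, and Akopyan, Balitskiy, Karasev, and Sharipova~\cite{abks}. The version without smoothness assumptions is due to Rudolf~\cite[Theorem~1]{rudolf}.

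\begin{theorem}
\label{thm:billiard}
For $K$ and $T$ as above,
$$
c_{HZ}(K \times T) = \xi_T(K) = \min \{ \ell_T(Q) : Q \text{ does not fit into } \inte K \},
$$
where $Q$ ranges over closed polygonal lines.
\end{theorem}

\begin{remark}
In~\cite{rudolf} both minima are taken over lines with at most $n+1$ vertices. This makes no difference. If a line does not fit into $\inte K$, then by Helly's theorem some $n+1$ or fewer of its vertices do not fit, and skipping the others does not increase the length. Also, no closed trajectory fits into $\inte K$. Indeed, the vectors $\nu_k = p_{k-1} - p_k$ sum to zero, and they do not all vanish because the length is positive, whereas $Q + t \subset \inte K$ would force $\langle \nu_k, t \rangle < 0$ whenever $\nu_k \neq 0$.
\end{remark}

\section{Simplex and permutohedron properties}
\label{sec:permutohedron}

Write $N = n+1$. Let $\triangle_n = \conv\{v_0, \ldots, v_n\} \subset \mathbb R^n$ be the regular simplex with unit edges and center at the origin, and let $d_{ij} = v_i - v_j$ be its edge vectors. Then
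\begin{equation}
\label{eq:gram}
\sum_i v_i = 0, \qquad \langle v_i, v_k \rangle = \frac{\delta_{ik}}{2} - \frac{1}{2N}, \qquad \langle d_{ij}, v_k \rangle = \frac{\delta_{ik} - \delta_{jk}}{2}.
\end{equation}
The points $w_i = -2N v_i$ satisfy $\langle w_i, v_k \rangle = 1 - N\delta_{ik}$, so they are the vertices of the polar simplex $\triangle_n^\circ = \{p : \langle p, v_k \rangle \le 1 \text{ for all } k\}$.

\begin{definition}
The \emph{permutohedron} is the Minkowski sum
$$
P_n = \sum_{i<j} [v_i, v_j] = \sum_{i<j} \left[-\tfrac12, \tfrac12\right] d_{ij}.
$$
The two sums agree because the midpoints of the edges add up to zero.
\end{definition}

The identity we need is the familiar fact that the root system $A_n$ is a tight frame.

\begin{fact}
\label{fact:identity}
For every $x \in \mathbb R^n$,
$$
x = \frac{2}{N} \sum_{i<j} \langle d_{ij}, x \rangle \, d_{ij}.
$$
\end{fact}

\begin{proof}
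By linearity we may take $x = v_k$. By~(\ref{eq:gram}), the right-hand side is then equal to $\frac1N \sum_{j} (v_k - v_j) = v_k$.
\end{proof}

The volumes of $P_n$ and $\triangle_n^\circ$ are classical. Only their product matters here, and it follows from Fact~\ref{fact:identity} by the computation that proves the matrix-tree theorem (compare~\cite{dp}). We use the volume formula for zonotopes~\cite{shephard}: the volume of $\sum_k [0,b_k] \subset \mathbb R^n$ is the sum of the absolute values of the $n \times n$ minors of the matrix with columns $b_k$.

\begin{fact}
\label{fact:volume}
$\volu (P_n \times \triangle_n^\circ) = N^{2n}/n!$.
\end{fact}

\begin{proof}
Let $E$ be the matrix with columns $d_{ij}$, $i<j$, and let $D = n! \volu \triangle_n$. Each $n \times n$ minor $\det E_S$ equals $0$ or $\pm D$. Indeed, $n$ edges either contain a cycle, and then are linearly dependent, or form a spanning tree, and then generate the same lattice as $d_{01}, \ldots, d_{0n}$. Fact~\ref{fact:identity} says that $EE^t = \frac N2 I$, so the Cauchy--Binet formula gives
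$$
D \volu P_n = D \sum_S |\det E_S| = \sum_S (\det E_S)^2 = \det (EE^t) = (N/2)^n.
$$
Finally, $\volu \triangle_n^\circ = (2N)^n D / n!$, since $\triangle_n^\circ = -2N \triangle_n$.
\end{proof}

\section{Equality in Viterbo's conjecture}
\label{sec:equality}

\begin{theorem}[Balitskiy]
\label{thm:main}
For every $n \ge 1$ we have $\xi_{\triangle_n^\circ}(P_n) = (n+1)^2$ and
$$
\volu (P_n \times \triangle_n^\circ) = \frac{c_{HZ}(P_n \times \triangle_n^\circ)^n}{n!}.
$$
\end{theorem}

Put $T = \triangle_n^\circ$. The following lemma replaces both the reduction to $n+1$ directions and the induction of~\cite{balitskiy}.

\begin{lemma}
\label{lem:fit}
A closed polygonal line $Q$ of length $\ell = \ell_T(Q)$ fits into $\frac{\ell}{N^2} P_n$.
\end{lemma}

\begin{proof}
Any two points $x, y$ of $Q$ cut it into an arc from $y$ to $x$ and an arc from $x$ to $y$. Since $2N d_{ij} = w_j - w_i$ and $w_i, w_j \in T$, we get
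$$
2N \langle d_{ij}, x - y \rangle = \langle w_j, x - y \rangle + \langle w_i, y - x \rangle \le \|x - y\|_T + \|y - x\|_T \le \ell.
$$
Thus the values of $\langle d_{ij}, \cdot \rangle$ on $Q$ form an interval of length at most $\frac{\ell}{2N}$. Let $m_{ij}$ be its midpoint. By Fact~\ref{fact:identity}, every $x \in Q$ satisfies
\[
x - \frac2N \sum_{i<j} m_{ij} d_{ij} = \frac2N \sum_{i<j} \bigl( \langle d_{ij}, x \rangle - m_{ij} \bigr) d_{ij} \in \frac{\ell}{N^2} \sum_{i<j} \left[-\tfrac12, \tfrac12\right] d_{ij} = \frac{\ell}{N^2} P_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fit}, every closed polygonal line of length less than $N^2$ fits into $\inte P_n$.

For the opposite bound we use the same two-bounce line as~\cite{balitskiy}, namely $q \to -q \to q$ with $q = \frac N2 v_0$. Its length is $N(\|v_0\|_T + \|{-v_0}\|_T) = N(1+n) = N^2$. By~(\ref{eq:gram}),
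$$
\max_{x \in P_n} |\langle x, v_0 \rangle| = \frac12 \sum_{i<j} |\langle d_{ij}, v_0 \rangle| = \frac n4 = \langle q, v_0 \rangle.
$$
So this line is as wide as $P_n$ in the direction $v_0$, and it does not fit into $\inte P_n$.

Theorem~\ref{thm:billiard} now gives $c_{HZ}(P_n \times T) = \xi_T(P_n) = N^2$, and Fact~\ref{fact:volume} gives the required equality.
\end{proof}

\begin{remark}
Cutting a closed curve into two arcs is also the first step in the classical proof that a closed curve of length $\ell$ fits into a ball of radius $\ell/4$; see~\cite{ck, abks}. Fitting a set into a parallelotope one coordinate at a time is standard as well; see, for example,~\cite[Lemma~5]{gn}. The point of Lemma~\ref{lem:fit} is that this can be done with $\binom{n+1}{2}$ linearly dependent coordinates, and that the resulting bound is sharp.
\end{remark}

The proof of the main theorem is complete. We add that it does not depend on the symmetry of $P_n$: the edges may be given arbitrary weights.

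\begin{proposition}
\label{prop:graph}
Let $T = \conv\{w_0, \ldots, w_n\} \subset \mathbb R^n$ be any simplex with $0 \in \inte T$, and let $a_{ij} = w_j - w_i$. Take weights $\lambda_{ij} \ge 0$, $i<j$, such that the pairs with $\lambda_{ij} > 0$ form a connected graph on $\{0, \ldots, n\}$, and put
$$
L = \sum_{i<j} \lambda_{ij} a_{ij} a_{ij}^t, \qquad Z = L^{-1} \sum_{i<j} \lambda_{ij} \left[-\tfrac12, \tfrac12\right] a_{ij}.
$$
Then $c_{HZ}(Z \times T) = 1$ and $\volu (Z \times T) = 1/n!$.
\end{proposition}

\begin{proof}
Connectedness makes $L$ positive definite, and $x = L^{-1} \sum \lambda_{ij} \langle a_{ij}, x \rangle a_{ij}$ for all $x$. As in Lemma~\ref{lem:fit}, each $\langle a_{ij}, \cdot \rangle$ varies by at most $\ell$ on a closed line of length $\ell$, so this line fits into $\ell Z$.

Define $u$ by $\langle a_{0j}, u \rangle = 1$ for $1 \le j \le n$. The line $0 \to u \to 0$ has length $1$. All $\langle a_{ij}, u \rangle$ with $i<j$ equal $0$ or $1$, so the range of $\langle Lu, \cdot \rangle$ on $Z$ has length
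$$
\sum_{i<j} \lambda_{ij} |\langle a_{ij}, u \rangle| = \sum_{i<j} \lambda_{ij} \langle a_{ij}, u \rangle^2 = \langle Lu, u \rangle.
$$
Hence this line does not fit into $\inte Z$, and the capacity is $1$.

Let $D = n! \volu T$, and let $\tau$ be the sum, over all spanning trees, of the products of their edge weights. As in Fact~\ref{fact:volume}, $\volu (LZ) = \tau D$ and $\det L = \tau D^2$. Thus $\volu Z = 1/D$.
\end{proof}

\begin{remark}
Some of these equality cases are known. The planar ones belong to Rudolf's classification~\cite{rudolf-r4}. A tree gives a parallelotope, and a cycle with equal weights gives a linear image of the Vorono\u{\i} cell of $A_n$, studied in~\cite{ors}. For $n=3$ one gets all five types of parallelohedra. Equality cases of these five types were noted in~\cite{ors}, two of them on the basis of an explicit computation of the capacity.
\end{remark}

\section{Two special cases of Viterbo's conjecture}
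\label{sec:inequality}

\begin{theorem}[{Balitskiy~\cite[Theorems~5.1 and~5.2]{balitskiy}}]
\label{thm:special}
If $K \subset \mathbb R^n$ is a convex body and $T \subset \mathbb R^n$ is a simplex or a parallelotope, then
$$
\volu (K \times T) \ge \frac{c_{HZ}(K \times T)^n}{n!}.
$$
\end{theorem}

For the simplex we keep Balitskiy's strategy, which is to show by a topological argument that lattice translates of $K$ cover the space. We work in the coordinates of the Kuhn triangulation, as Lian and Xue~\cite{lx} do. The threshold rounding formula, known from the Lov\'asz extension~\cite{lovasz}, lets us dispense with the analysis of Vorono\u{\i} and Delaunay cells. For the parallelotope we use a classical symmetrization argument.

\begin{proof}
The inequality is invariant under translations and under the symplectic maps $A \times (A^t)^{-1}$. So we may take $T = \conv\{0, e_1, \ldots, e_n\}$ or $T = [0,1]^n$, where $e_1, \ldots, e_n$ is the standard basis. Translating $T$ does not change the lengths of closed lines, so the capacity is still the minimum in Theorem~\ref{thm:billiard}. Both sides are homogeneous of degree $n$ in $K$. It therefore suffices to assume $c_{HZ}(K \times T) > 1$ and to prove $\volu (K \times T) \ge 1/n!$. Under this assumption every closed polygonal line of length $1$ fits into $K$.

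\emph{The simplex.} Here $\|x\|_T = \max\{0, x_1, \ldots, x_n\}$. Put $\mathbf 1 = (1, \ldots, 1)$ and $z_s(x) = \lfloor x + s \mathbf 1 \rfloor$ for $0 \le s \le 1$, rounding each coordinate down. Then $\int_0^1 z_s(x) \, ds = x$. As $s$ decreases from $1$ to $0$, the point $z_s(x)$ makes finitely many steps with nonpositive coordinates, each of length $0$. One more step $\mathbf 1$, of length $1$, closes up this line. Hence for each $x$ there is a vector $t$ with $z_s(x) + t \in K$ for all $s \in [0,1]$.

Let $\pi(z)$ be the point of $K$ nearest to $z$ in the Euclidean metric, and define $g : K \to K$ by
$$
g(x) = \int_0^1 \pi(z_s(x)) \, ds.
$$
This map is continuous, since $z_s(x) = z_s(y)$ for all $s$ outside a set of measure at most $\sum_i |x_i - y_i|$. By Brouwer's theorem it has a fixed point $x$. For this $x$, write $z_s = z_s(x)$ and $\nu_s = z_s - \pi(z_s)$, so that $\int_0^1 \nu_s \, ds = x - g(x) = 0$. Since $z_s + t \in K$, the nearest point property gives
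$$
0 \ge \langle \nu_s, z_s + t - \pi(z_s) \rangle = |\nu_s|^2 + \langle \nu_s, t \rangle.
$$
Integrating, we get $\int_0^1 |\nu_s|^2 \, ds \le 0$. Thus $z_s \in K$ for some $s$, and $K$ contains an integer point. The same holds for every translate of $K$, so $K + \mathbb Z^n = \mathbb R^n$ and $\volu K \ge 1$. As $\volu T = 1/n!$, this is the desired bound.

\emph{The parallelotope.} Each line $0 \to e_i \to 0$ has length $1$, so all the segments $[0,e_i]$ fit into $K$. Steiner symmetrization about $e_j^\perp$ preserves this property: it keeps the lengths of chords parallel to $e_j$, and the new body contains the projection of the old one onto $e_j^\perp$. Symmetrizing about all coordinate hyperplanes in turn, we obtain an origin-symmetric convex body of the same volume into which all $[0,e_i]$ fit. It contains the points $\pm e_i/2$, whose convex hull has volume $1/n!$. As $\volu T = 1$, the proof is complete.
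\end{proof}

\end{document}
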